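\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\bW}{\mathbf W}
\newcommand{\Mf}{\mathfrak M_f}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\tg}{\tilde g}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hF}{\widehat F}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\inj}{inj}

\title{A Short Proof of the Lifespan and Blow-up Theorems for the
Willmore Flow in Riemannian Manifolds of Bounded Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

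\begin{document}
\maketitle

\begin{abstract}
\noindent F.~Link [arXiv:1308.6055] carried the lifespan estimate and the
blow-up construction of E.~Kuwert and R.~Sch\"atzle over to the Willmore flow
in ambient manifolds of bounded geometry. We give a shorter proof of both of
his theorems, in every codimension. It rests on one local energy inequality and
on a rescaling argument in a single graph patch. Evolution equations and
integral estimates for the higher derivatives of the curvature are not needed.
\end{abstract}

\section*{Introduction}

Kuwert and Sch\"atzle \cite{KS02} proved that the Willmore flow of a closed
surface in $\R^n$ exists for a time of order $\varrho^4$ if initially each ball
of radius $\varrho$ carries little total curvature. In \cite{KS01} they showed
that suitable rescalings at a singularity converge to a Willmore surface, and
this was refined in \cite{Ku}. Link \cite{Li} extended these results to
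ambient manifolds of bounded geometry. Lifespan theorems in three-manifolds were
also obtained by Metzger, Wheeler and Wheeler \cite{MWW}.

The lifespan proofs follow a common scheme, which is still used for related
flows \cite{Ru,MPWW}. One computes the evolution of the derivatives $\na^mA$ of
the second fundamental form, derives weighted $L^2$ estimates for them, and
closes these with interpolation and multiplicative Sobolev inequalities. In a
curved target each step produces many additional terms. The aim of this note is
to prove the two main theorems of \cite{Li} without this scheme.

The first section fixes the notation and lists the classical results that we
quote. The second section proves the lifespan estimate for the $L^2$ gradient
flow $\p_tf=-\bW(f)$ of $\W(f)=\frac12\int_\Sigma|H|^2d\mu$. To state it we need
the following quantities.

\begin{definition}
A complete manifold $(M^n,g)$ has \emph{bounded geometry of order $k$} if
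$\inj(M,g)>0$ and $D^iR$ is bounded for $0\le i\le k$. A radius $\varrho>0$ is
\emph{admissible} if
\[
 \varrho\big(\|R\|_\infty^{1/2}+\|DR\|_\infty^{1/3}+\inj(M,g)^{-1}\big)<c_0(n),
\]
where $c_0(n)$ is fixed in (F1) below. For a flow $f:\Sigma\times[0,T)\to M$ put
\[
 \chi(r,t)=\sup_{p\in M}\int_{f_t^{-1}(\overline{B_r(p)})}|A|^2d\mu_t,\qquad
 t^+(r)=\sup\{t\le T:\ \chi(r,\cdot)<\e_0^2\text{ on }[0,t)\},
\]
where $\e_0=\e_0(n)>0$ is fixed in Lemma~\ref{elliptic}. Finally let
$\Mf=\sup_{t<T}\mu_t(\Sigma)$.
\end{definition}

\begin{theorem}[Lifespan estimate]\label{life}
Let $\Sigma$ be a closed surface, let $(M^n,g)$ have bounded geometry of order
$5$, and let $f:\Sigma\times[0,T)\to M$ be the maximal Willmore flow starting
from a $C^{4+\alpha}$ immersion $f_0$. If $\varrho$ is admissible, then either
$T=t^+(\varrho)=\infty$ or
\begin{equation}\label{lifeest}
 T>t^+(\varrho)\ge c_1\varrho^4\log\frac{c_1\e_0^2}
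 {\chi(\varrho,0)+\varrho^4\|DR\|_\infty^2
 \big(\mu_0(\Sigma)+\varrho^2\W(f_0)\big)},
\end{equation}
where $c_1=c_1(n)>0$.
\end{theorem}

The proof uses two observations. First, we keep the dissipation $\int|\bW|^2$ in
the local evolution of $\int|A|^2$, and do not convert it into
$\int|\na^2A|^2$. All error terms are then controlled by
$\int(|\na A|^2+|A|^4)$, and a single use of the Michael--Simon inequality
estimates this integral. This gives the lower bound for $t^+(\varrho)$. Second,
the same estimate shows that the space-time integral of $|A|^4$ over a graph
patch tends to zero if one rescales below the scale of concentration. The linear
Schauder estimate then rules out unbounded curvature, and $T>t^+(\varrho)$
follows.

In the third section the same two estimates yield the blow-up.

\begin{theorem}[Existence of a blow-up]\label{blow}
Let $f$ be as in Theorem~\ref{life}, and let $(M^n,g)$ have bounded geometry of
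order $9$. Suppose that $\Mf<\infty$ and
\[
 \e_T^2:=\lim_{r\searrow0}\,\limsup_{t\nearrow T}\chi(r,t)>0 .
\]
Then there are $t_j\nearrow T$ and $r_j\searrow0$ for which the flows
$f_j(x,t)=f(x,t_j+r_j^4t)$ in $(M,g_j)$, $g_j=r_j^{-2}g$, converge after
reparametrization, locally in $C^{4,1}$ on $\hS\times\R$, to a time independent,
properly immersed Willmore surface $\hF:\hS\to\R^n$. It satisfies
\begin{equation}\label{limitest}
 \int_{\hF^{-1}(\overline{B_1(0)})}|A|^2d\mu\ge c(n)>0,\qquad
 \e_T^2\ge\int_{\hS}|A|^2d\mu\ge\inf_F\int|A_F|^2d\mu_F>0,
\end{equation}
where $F$ runs through the properly immersed Willmore surfaces in $\R^n$ other
than unions of planes. Moreover, every singularity at a finite time $T$ is of
type II, that is,
\[
 \limsup_{t\nearrow T}\,(T-t)^{1/4}\|A(t)\|_\infty=\infty .
\]
\end{theorem}

The convergence is described precisely in Section~\ref{construction}.

\begin{remark}
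The hypotheses are slightly weaker than those of \cite{Li}, where the condition
on $\varrho$ also involves $D^2R$ and Theorem~\ref{blow} is stated for order
$15$. On the other hand, our pointwise curvature bound is obtained by
contradiction and its constant depends on the flow. It does not enter the
constants of the theorems.
\end{remark}

Several ideas are borrowed. Localized forms of the energy identity go back to
\cite[Section~3]{KS01} and are also used in \cite{Ru}; they are the analogue of
Struwe's local energy inequality for harmonic maps \cite{St}.
Lemma~\ref{elliptic} is a first order version of the elliptic estimates of
\cite{KS01}, and the argument that blow-ups are static comes from the same paper.
Rescaling by a higher norm and recovering compactness from Schauder theory is the
method of White \cite{Wh} for the mean curvature flow. The limit surface is that
of Langer \cite{La} and Breuning \cite{Br}. Since only finitely many derivatives
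are bounded here, we obtain it from Cheeger--Gromov compactness, a route taken
by Baker \cite{Ba}.

\section{Foundations}

\subsection{Notation and conventions}

We assume $n\ge3$, since $A\equiv0$ for $n=2$. The connection and curvature of
$M$ are $D$ and $R$. An immersion $f$ induces a metric $\tg$, a measure $\mu$ and
a connection $\na$ on normal valued tensors. Indices refer to a
$\tg$-orthonormal frame $e_1,e_2$ unless coordinates are specified, and repeated
indices are summed. With $H=A_{ii}$ and $A^\circ=A-\frac12\tg\otimes H$, the
gradient of $\W$ is
\[
 \bW=\Delta H+Q(A^\circ)H+(R(H,e_i)e_i)^\perp,\qquad
 Q(A^\circ)H=\ip{A^\circ_{ij},H}A^\circ_{ij}.
\]
Integrals without a domain are taken over $\Sigma$ with respect to $\mu$. The
constants $c$, and those implicit in $O(\cdot)$, depend only on $n$. The
dependence of constants $C$ is stated where they occur.

We write $B^k_r$ for Euclidean balls about $0\in\R^k$, and $\p^k$ for spatial
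partial derivatives of order $k$. Convergence in $C^{4,1}$ means uniform
convergence of $\p^kf$, $k\le4$, and of $\p_tf$. On a cylinder
$Q_s=B_s^2\times(t_0-s^4,t_0]$, the norm $\|\cdot\|_{1/2,Q_s}$ is the H\"older
norm with exponent $\frac12$ for the distance $|y-y'|+|t-t'|^{1/4}$.

If $f$ is a Willmore flow in $(M,g)$, then $f(x,r^4t)$ is one in $(M,r^{-2}g)$.
This scaling preserves $\int|A|^2$ and $\W$, and allows us to normalize any
admissible radius to $1$.

\subsection{Basic facts}

Besides short time existence, Theorem~\ref{life} uses four classical results.

\begin{itemize}
\item[(F1)] \emph{Normal coordinates} \cite{Ei}. There is $c_0(n)\in(0,\frac12)$
such that, if $1$ is admissible, every normal chart satisfies
$\frac12\delta\le g\le2\delta$ on $B_2^n$. Moreover $\|g\|_{C^m(B_2^n)}$ is
bounded in terms of $n$, $m$ and $\|D^iR\|_\infty$, $i\le m$. In particular
$|\p g|\le c$.

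\item[(F2)] \emph{Michael--Simon inequality} \cite{MS}. On a surface immersed in
$\R^n$, every $v\in C^1_c$ satisfies
$\|v\|_{L^2}\le c\int(|\na v|+|H||v|)$.

\item[(F3)] \emph{Local graphs} \cite{La,Br}. Let $F$ be a proper immersion of a
surface into $B_2^n$ with $F(x_0)=0$ and $|A|\le\Lambda$. For
$s\le s_0(n,\Lambda)$, $F$ maps a neighbourhood of $x_0$ diffeomorphically onto a
graph of slope at most $1$ over the disc of radius $s$ in the tangent plane.

\item[(F4)] \emph{Linear Schauder estimate} \cite{Fr,DZ}. Let
$\mathcal L=\p_t+a^{ijkl}\p_{ijkl}$ be a scalar operator with
$a^{ijkl}\xi_i\xi_j\xi_k\xi_l\ge\Lambda^{-1}|\xi|^4$ and
$\|a\|_{1/2,Q_{s'}}\le\Lambda$. For $s<s'$ and smooth $v$,
\[
 \sum_{k\le4}\|\p^kv\|_{1/2,Q_s}\le C(\Lambda,s,s')
 \big(\|\mathcal Lv\|_{1/2,Q_{s'}}+\|v\|_{L^\infty(Q_{s'})}\big).
\]
\end{itemize}
Theorem~\ref{blow} uses two more.
\begin{itemize}
\item[(F5)] \emph{Simon's monotonicity inequality} \cite{Si},
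\cite[Appendix]{KS04}. A proper immersion $F$ of a surface into $B_1^n$ satisfies
$\mu(F^{-1}(B^n_r))\le c\,r^2\int(1+|H|^2)$ for $r\le1$.

\item[(F6)] \emph{Cheeger--Gromov compactness} \cite{Pe}. A sequence
$(N_j,h_j,x_j)$ of complete connected pointed surfaces with uniformly bounded
geometry of order $k$ has a subsequence converging to a complete limit $(N,h,x)$
in the following sense. There are embeddings $\phi_j$ of an exhaustion of $N$
into $N_j$ with $\phi_j(x)=x_j$ and $\phi_j^*h_j\to h$ locally in $C^k$, and for
each $L$ we have $B_L(x_j)\subset\phi_j(B_{L+1}(x))$ when $j$ is large.
\end{itemize}

For the rest of this section let $1$ be admissible. In a normal chart the
Euclidean second fundamental form $\bar A$ is the Euclidean normal part of
$A-\Gamma(\p f,\p f)$. By (F1),
\begin{equation}\label{compare}
 |\bar A|\le c(1+|A|).
\end{equation}
Hence (F2) gives, for $v\in C^1_c(f^{-1}(B_1(p)))$,
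\begin{equation}\label{sobolev}
 \|v\|_{L^2}\le c\int\big(|\na v|+(1+|A|)|v|\big).
\end{equation}

Put $\beta=|A|+|DR|\circ f$. In the Codazzi equation
$\na_iA_{jk}-\na_jA_{ik}=(R(e_i,e_j)e_k)^\perp$, the covariant derivative of the
right hand side is $O(|DR|+|R||A|)=O(\beta)$. Therefore
\[
 \na_j\na_iA_{ik}=\na_j\na_kH+O(\beta),\qquad
 \Delta A_{jk}=\na_i\na_jA_{ik}+O(\beta).
\]
By the Gauss and Ricci equations the tangent and normal bundles have curvature
$O(1+|A|^2)$. Taking a trace, and commuting two derivatives, we obtain
\begin{equation}\label{simons}
 \na_j\na_iA_{ij}=\Delta H+O(\beta),\qquad
 \Delta A_{jk}=\na_j\na_kH+O(|A|^3+\beta).
\end{equation}
Finally, in two dimensions
$\ip{A_{ij},A_{ik}}=\ip{H,A_{jk}}-\frac12(|H|^2-|A|^2)\delta_{jk}$, as one sees
by writing out the cases $j=k$ and $j\ne k$. It follows that
\begin{equation}\label{cubic}
 \ip{A_{ij},A_{ik}}A_{jk}-\tfrac12|A|^2H
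 =\ip{H,A_{jk}}A_{jk}-\tfrac12|H|^2H=Q(A^\circ)H .
\end{equation}

\section{Lifespan Theorem}

\subsection{The Willmore flow}

As in \cite{Li}, we take the standard short time existence theorem as given. A
$C^{4+\alpha}$ immersion of a closed surface generates a unique maximal flow of
parabolic H\"older class $C^{4,1,\alpha}$, which is smooth for $t>0$.

For a normal velocity $V=\p_tf$ we have $D_iV=\na_iV-\ip{V,A_{ik}}e_k$.
Commuting $D_t$ with the spatial derivatives of $f$ gives the usual variation
formulas
\begin{equation}\label{variation}
\begin{gathered}
 (\p_t\tg)_{ij}=-2\ip{A_{ij},V},\qquad \p_t\,d\mu=-\ip{H,V}\,d\mu,\\
 (\na_tA)_{ij}=\na_i\na_jV-\ip{V,A_{jk}}A_{ik}+(R(V,e_i)e_j)^\perp .
\end{gathered}
\end{equation}
For the gradient flow, $V=-\bW$ and $\frac d{dt}\W(f_t)=-\|\bW\|_{L^2}^2$. Thus
\begin{equation}\label{dissipation}
 \omega(t):=\int_t^T\|\bW\|_{L^2}^2\,ds\le\W(f_0),\qquad
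 \omega(t)\to0\quad\text{as }t\nearrow T .
\end{equation}
Since $|\frac d{dt}\mu_t(\Sigma)|\le(2\W(f_0))^{1/2}\|\bW\|_{L^2}$, we also have
(cf.\ \cite{Ku,Li})
\begin{equation}\label{area}
 \mu_t(\Sigma)\le\mu_0(\Sigma)+\sqrt{2t}\,\W(f_0).
\end{equation}

Fix a radial $\zeta\in C_c^\infty(B_1^n)$ with $0\le\zeta\le1$ and $\zeta=1$ on
$B^n_{1/2}$. For admissible $r$ and normal coordinates $y$ at $p$, let
\[
 \g=\g_{p,r}=\zeta(y/r)\circ f,\qquad
 E(r,t)=\sup_{p\in M}\int|A|^2\g_{p,r}^4\,d\mu_t .
\]
For $r=1$, (F1) gives
\begin{equation}\label{cutoff}
 |\na\g|\le c,\qquad|\na^2\g|\le c(1+|A|),\qquad|\p_t\g|\le c|V| .
\end{equation}
In particular the integrals defining $E$ are continuous in $t$, uniformly in
$p$, so $E(r,\cdot)$ is continuous on $[0,T)$. By (F1), a closed ball of radius
$r$ is covered by $N=N(n)$ balls of radius $r/2$. Together with the continuity
this yields
\begin{equation}\label{EE}
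 E\le\chi\le NE,\qquad\text{and}\qquad
 E(r,t^+(r))\ge\e_0^2/N\quad\text{if }t^+(r)<T .
\end{equation}

\subsection{Energy and integral estimates}

For $p\in M$ and admissible $r$, define $w,\sigma\ge0$ by
\[
 w^2=\int|\bW|^2\g^4,\qquad
 \sigma^2=\int_{f^{-1}(B_r(p))}\big(r^{-4}|A|^2+|DR|^2\circ f\big)\,d\mu .
\]

\begin{lemma}[First order estimate]\label{elliptic}
There is $\e_0(n)>0$ such that every proper $C^4$ immersion $f$ of a surface into
$M$ with $\int_{f^{-1}(B_r(p))}|A|^2d\mu\le\e_0^2$ satisfies
\[
 I:=\int\big(|\na A|^2+|A|^4\big)\g^2\le c\,r^2(w\sigma+\sigma^2).
\]
\end{lemma}

\begin{proof}
By scaling let $r=1$. Write $\approx$ for equality up to an error of at most
\[
 c\int\big(\g|A||\na A|+\g^2|A|^4+\g^2|A|\beta\big).
\]
Three integrations by parts and \eqref{simons} give
\begin{align*}
 \int\g^2|\na A|^2&\approx-\int\g^2\ip{A,\Delta A}
 \approx-\int\g^2\ip{A_{jk},\na_j\na_kH}
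 \approx\int\g^2\ip{\na_jA_{jk},\na_kH}\\
 &\approx-\int\g^2\ip{\na_k\na_jA_{jk},H}
 \approx-\int\g^2\ip{\bW,H}\le c\,w\sigma .
\end{align*}
By Young's inequality, $I\le c(w\sigma+\sigma^2)+c\int|A|^4\g^2$. Now apply
\eqref{sobolev} to $v=|A|^2\g$ and use the Cauchy--Schwarz inequality:
\[
 \int|A|^4\g^2\le c\Big(\int_{f^{-1}(B_1(p))}|A|\,
 \big(\g|\na A|+\g|A|^2+|A|\big)\,d\mu\Big)^2\le c\,\e_0^2(I+\sigma^2).
\]
For small $\e_0(n)$ the term containing $I$ is absorbed.
\end{proof}

\begin{prop}[Local energy inequality]\label{energy}
Along a Willmore flow of a closed surface we have, for admissible $r$, all
$p\in M$ and $0<t<t^+(r)$,
\[
 \frac d{dt}\int|A|^2\g^4+w^2\le c\,w\sigma .
\]
\end{prop}

\begin{proof}
Again let $r=1$. From \eqref{variation},
\[
 \tfrac12\p_t\big(|A|^2d\mu\big)=\Big(\ip{A_{ij},\na_i\na_jV}
 +\big\langle\ip{A_{ij},A_{ik}}A_{jk}-\tfrac12|A|^2H,V\big\rangle
 +O(|A||V|)\Big)d\mu .
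\]
We insert \eqref{cubic}, multiply by $\g^4$ and integrate by parts twice. With
\eqref{cutoff} this gives
\[
 \frac12\frac d{dt}\int|A|^2\g^4\le
 \int\big\langle\na_j\na_i(\g^4A_{ij})+\g^4Q(A^\circ)H,V\big\rangle
 +c\int\big(\g^4|A|+\g^3|A|^2\big)|V| .
\]
By \eqref{simons} and \eqref{cutoff},
\[
 \na_j\na_i(\g^4A_{ij})+\g^4Q(A^\circ)H
 =\g^4\bW+\g^2\,O\big(\g|\na A|+\g|A|^2+\beta\big).
\]
Since $V=-\bW$, we arrive at
\[
 \frac12\frac d{dt}\int|A|^2\g^4\le-w^2+c\,w\,(I+\sigma^2)^{1/2}.
\]
By Lemma~\ref{elliptic} and Young's inequality the last term is at most
$\frac12w^2+c\,w\sigma$.
\end{proof}

\subsection{Interior estimates}

In this subsection $1$ is admissible. For $t>0$ we measure the curvature by
\[
 \kappa(t)=\max_{0\le k\le3}\ \max_\Sigma|\na^kA|^{1/(k+1)},
\]
which scales like an inverse length. We include three derivatives so that
$\kappa$ controls $|V|$ and $|DV|$, and hence the motion of the tangent planes.

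\begin{lemma}[Graph representation]\label{graph}
Let $m\ge5$, and let $f$ be a smooth Willmore flow of a closed surface with
$\kappa\le\Lambda$ on $[t_0-\Lambda^{-1},t_0]$. Given $x_0\in\Sigma$, choose
normal coordinates at $f(x_0,t_0)$ in which the tangent plane is
$\R^2\times\{0\}$, and suppose that $\|g\|_{C^m(B^n_2)}\le\Lambda$. Then there are
$\theta,C>0$ depending only on $n,m,\Lambda$, embeddings
$\psi_t:B^2_\theta\to\Sigma$ with $\psi_{t_0}(0)=x_0$, and
$u:Q_\theta\to\R^{n-2}$, such that
\[
 f(\psi_t(y),t)=(y,u(y,t))\in B_1^n,\qquad
 \sum_{k\le m}\|\p^ku\|_{1/2,Q_\theta}\le C .
\]
\end{lemma}

\begin{proof}
By \eqref{compare} and (F3), at time $t_0$ a neighbourhood of $x_0$ is a graph of
slope at most $1$ over $B^2_{3\theta}$. Use $y\in B^2_{3\theta}$ as a coordinate
on it. Since $|V|+|DV|\le C$, we have $|\p_tf|\le C$ and $|\p_t\p f|\le C|\p f|$.
So for small $\theta$ and $t_0-(2\theta)^4\le t\le t_0$, the map $f_t$ is
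$C\theta^4$-close to $f_{t_0}$ in $C^1(B^2_{3\theta})$. Its first two components
therefore form a diffeomorphism onto a set containing $B^2_{2\theta}$. Let
$\psi_t$ be the inverse. Then $F:=f_t\circ\psi_t=(y,u)$ takes values in $B_1^n$,
and $|\p u|\le C$ on $Q_{2\theta}$.

Differentiating $A=(\p^2F+\Gamma(\p F,\p F))^\perp$ gives
\begin{equation}\label{nablaA}
 \na^kA=(0,\p^{k+2}u)^\perp+\Phi_k ,
\end{equation}
where $\Phi_k$ is a universal smooth function of $\p^lu$ and $(\p^lg)\circ F$,
$l\le k+1$. The projection $\perp$ maps $\{0\}\times\R^{n-2}$ isomorphically onto
the normal space, with bounded inverse. By induction, $\kappa\le\Lambda$ implies
$|\p^ku|\le C$ for $k\le5$. For the same reason the equation
$(\p_tF)^\perp=-\bW$ takes the diagonal form
\begin{equation}\label{pde}
 \mathcal Lu:=\p_tu+\tg^{ij}\tg^{kl}\p_{ijkl}u=b ,
\end{equation}
where $b$ is a universal smooth function of $\p^lu$ and $(\p^lg)\circ F$,
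$l\le3$.

Equation \eqref{pde} and its first derivative bound $\p_tu$ and $\p_t\p u$. For
$v=\p u(\cdot,t)-\p u(\cdot,s)$, interpolation on $B^2_{2\theta}$ gives
\[
 \|v\|_{C^3}\le C\|v\|_{C^0}^{1/4}\|v\|_{C^4}^{3/4}\le C|t-s|^{1/4}.
\]
Thus $\p^ku$, $k\le4$, and the coefficients of $\mathcal L$ are bounded in
$\|\cdot\|_{1/2,Q_{2\theta}}$. By \eqref{pde}, $\mathcal L(\p^lu)$ is a smooth
function of the derivatives of $u$ and $g$ of order at most $l+3$. For
$l\le m-4$ these derivatives of $g$ are Lipschitz. Applying (F4) to the
components of $\p^lu$ for $l=1,\dots,m-4$ in turn, on cylinders shrinking from
$Q_{2\theta}$ to $Q_\theta$, proves the claim.
\end{proof}

\begin{cor}[Coordinate estimates]\label{coord}
Let $U\subset\Sigma$ be a coordinate domain and $J$ a bounded interval. Suppose
that Lemma~\ref{graph} applies with the same $m,\Lambda$ at each point of
$U\times J$, and that $f(U\times J)$ lies in a chart with
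$|g^{-1}|,\|g\|_{C^m}\le\Lambda$. If $|\p^kf|\le\Lambda$ on $U$ for
$1\le k\le m-4$ at one time in $J$, then
\[
 |\p^kf|+|\p_t\p^kf|\le C\quad\text{on }U\times J\qquad(1\le k\le m-4),
\]
and $\tg(t)\le C\tg(s)$ on $U$ for $s,t\in J$. Here $C=C(n,m,\Lambda,|J|)$.
\end{cor}

\begin{proof}
The last claim follows from $|\p_t\tg|\le2|A||V|\le C$. Fix
$(x_0,t_0)\in U\times J$. By Lemma~\ref{graph}, $\bW$ is bounded in $C^{m-4}$ on
the graph at time $t_0$. Extend $-\bW$ constantly in the vertical directions.
This gives a vector field $Y$ near $f(x_0,t_0)$ with $|D^kY|\le C$ for
$k\le m-4$, and $\p_tf=Y\circ f$ near $x_0$ at time $t_0$. In the given charts
the chain rule yields, at $(x_0,t_0)$,
\[
 |\p_t\p^kf|\le C|\p^kf|+C\Big(1+\sum_{1\le i<k}|\p^if|\Big)^k .
\]
Now use Gronwall's lemma and induction on $k$.
\end{proof}

\begin{prop}[Curvature bound]\label{bound}
Let $f$ be as in Theorem~\ref{life} with $\Mf<\infty$, and fix $t_*\in(0,T)$.
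There is $C$, depending on $f$, $(M,g)$ and $t_*$, such that
\[
 \kappa(t)\le C/r\qquad\text{whenever }0<r\le1\text{ and }t_*\le t<t^+(r).
\]
\end{prop}

\begin{proof}
Since $\Mf<\infty$, we have
\begin{equation}\label{sigma}
 \sigma\le Cr^{-2}\qquad\text{for }r\le1,\ t<t^+(r)\text{ and all }p\in M .
\end{equation}
For such $r,t,p$, Lemma~\ref{elliptic} therefore gives
\begin{equation}\label{L4}
 \int_{f_t^{-1}(B_{r/2}(p))}|A|^4d\mu\le C\big(\|\bW\|_{L^2}+r^{-2}\big).
\end{equation}
Suppose that $r_j\kappa(s_j)\to\infty$ for some $r_j\le1$ and
$s_j\in[t_*,t^+(r_j))$. Decreasing $s_j$, we may assume that $\kappa(s_j)$ is the
maximum of $\kappa$ on $[t_*,s_j]$. Let $x_j\in\Sigma$ be a point where it is
attained, and put $\lambda_j=1/\kappa(s_j)$. Then $\lambda_j/r_j\to0$, hence
$\lambda_j\to0$ and $s_j\to T$.

For large $j$ the flows $f(x,s_j+\lambda_j^4t)$ in $(M,\lambda_j^{-2}g)$ satisfy
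$\kappa\le1$ on $[-1,0]$. In normal coordinates the ambient metrics are
$g(\lambda_jy)$, and by (F1) they tend to $\delta$ in $C^5(B_2^n)$.
Lemma~\ref{graph}, with $m=5$ at $(x_j,0)$, gives graph functions $u_j$ on a
fixed cylinder $Q_\theta$. A subsequence converges uniformly, with five spatial
derivatives, to a function $u$. By \eqref{nablaA} the graph of $u$ satisfies
\begin{equation}\label{nonflat}
 \max_{k\le3}|\na^kA|(0,0)=1 .
\end{equation}
In the original metric the graph of $u_j$ lies in
$B_{\lambda_j}(f(x_j,s_j))\subset B_{r_j/2}(f(x_j,s_j))$. By scaling, \eqref{L4}
and \eqref{dissipation},
\[
 \iint_{Q_\theta}|A_{u_j}|^4d\mu\,dt
 \le\frac C{\lambda_j^2}\int_{s_j-\lambda_j^4}^{s_j}
 \big(\|\bW\|_{L^2}+r_j^{-2}\big)dt
 \le C\,\omega(s_j-\lambda_j^4)^{1/2}+C\frac{\lambda_j^2}{r_j^2}\to0 .
\]
Thus the second fundamental form of the graph of $u$ vanishes on $Q_\theta$, by
continuity also at $t=0$. This contradicts \eqref{nonflat}.
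\end{proof}

\subsection{Estimating the lifespan}

\begin{proof}[Proof of Theorem~\ref{life}]
Scale so that $\varrho=1$, and write $t^+=t^+(1)$.

We first exclude $t^+=T<\infty$. In that case $\Mf<\infty$ by \eqref{area}, and
$\kappa$ is bounded near $T$ by Proposition~\ref{bound}. So the velocity is
bounded, the flow stays in a compact subset of $M$, and $f_t$ converges uniformly
to a map $f_T$. In normal charts centred in this compact set all derivatives of
$g$ are uniformly bounded. Hence Corollary~\ref{coord} applies, for every $m$, on
a neighbourhood of any point of $\Sigma$ and an interval $[t_1,T)$. It shows that
$f_t\to f_T$ smoothly and that $f_T$ is an immersion. Restart the flow from
$f_T$. At time $T$ the two pieces have the same spatial derivatives and, by the
equation, the same velocity. Together they form a $C^{4,1,\alpha}$ solution on a
longer interval, contrary to the maximality of $T$.

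It remains to prove the lower bound when $t^+<T$. Let $a$ be the denominator in
\eqref{lifeest}. On $(0,t^+)$, Proposition~\ref{energy}, \eqref{EE} and
\eqref{area} give
\[
 \frac d{dt}\int|A|^2\g^4\le c\,\sigma^2
 \le cE(1,t)+c\,\|DR\|_\infty^2\big(\mu_0(\Sigma)+\W(f_0)\big)e^t .
\]
Integrating and taking the supremum over $p$, we obtain
$E(1,t)\le c\,a\,e^t+c\int_0^tE(1,s)\,ds$ on $[0,t^+]$. By Gronwall's lemma and
\eqref{EE},
\[
 \e_0^2\le NE(1,t^+)\le c\,a\,e^{ct^+}.
\]
This is \eqref{lifeest} with $c_1=1/c$.
\end{proof}

\section{Blow-up of singularities}

Throughout this section $f$ is a maximal flow with $\Mf<\infty$ in a manifold of
bounded geometry of order $9$, scaled so that $1$ is admissible. Constants $C$
may depend on $f$ and $(M,g)$.

\subsection{Mass-density estimate}

\begin{lemma}\label{density}
For all $p\in M$, $r>0$ and $t<T$ we have
$\mu_t\big(f_t^{-1}(\overline{B_r(p)})\big)\le Cr^2$. In particular
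$\chi(r,t)\le Cr^2\|A(t)\|_\infty^2$.
\end{lemma}

\begin{proof}
For $r\ge\frac12$ this follows from $\Mf<\infty$. Let $K(T\Sigma)$ be the ambient
sectional curvature of the tangent plane, and $\chi(\Sigma)$ the Euler
characteristic. By the Gauss equation and the Gauss--Bonnet theorem,
\[
 \int|A|^2=2\W(f_t)+2\int K(T\Sigma)-4\pi\chi(\Sigma)\le C .
\]
For $r<\frac12$ apply (F5) in a normal chart at $p$, and use \eqref{compare}.
\end{proof}

\subsection{Construction of the blow-up}\label{construction}

The convergence in Theorem~\ref{blow} has the following meaning. There are points
$p_j\in M$, radii $R_j\ge2j^2$ and charts
$\varphi_j:B^{g_j}_{R_j}(p_j)\to B^n_{R_j}$; we put $F_j=\varphi_j\circ f_j$.
There is a surface $\hS$ without boundary, possibly disconnected, which is
exhausted by open sets $U_j\Subset U_{j+1}$, and there are diffeomorphisms
\[
 \phi_j:U_j\to\Sigma_j:=F_j(\cdot,0)^{-1}(B_j^n).
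\]
For each compact interval $J$ and large $j$, the set $f_j(\Sigma_j\times J)$ lies
in the domain of $\varphi_j$. Finally, $F_j(\phi_j(\cdot),\cdot)\to\hF$ locally
in $C^{4,1}$ on $\hS\times\R$.

\begin{proof}[Proof of Theorem~\ref{blow}]
We pass to subsequences without changing the notation.

\medskip\noindent\emph{Step 1: the times and scales.}
We have $t^+(r)<T$ for every $r\le1$. Otherwise $A$ would be bounded near $T$ by
Proposition~\ref{bound}, and Lemma~\ref{density} would give $\e_T=0$.

Take any $r_j\searrow0$, and put $t_j^+=t^+(r_j)$ and $\eta=\e_0^2/(2N)$. By
Lemma~\ref{density}, $E(r_j,\cdot)\to0$ uniformly on compact subsets of $[0,T)$,
whereas $E(r_j,t_j^+)\ge2\eta$ by \eqref{EE}. So there are $t_j<t_j^+$ with
$E(r_j,t_j)=\eta$ and $t_j\nearrow T$. Integrating Proposition~\ref{energy} over
$[t_j,t_j^+]$ and using \eqref{sigma}, we find
\[
 \eta\le E(r_j,t_j^+)-E(r_j,t_j)
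 \le\frac C{r_j^2}\int_{t_j}^{t_j^+}\|\bW\|_{L^2}\,dt
 \le C\Big(\frac{t_j^+-t_j}{r_j^4}\Big)^{1/2}\omega(t_j)^{1/2}.
\]
Since $\omega(t_j)\to0$, it follows that
\begin{equation}\label{eternal}
 r_j^{-4}(t_j^+-t_j)\to\infty .
\end{equation}
Also $r_j^{-4}(t_j-t_*)\to\infty$ for fixed $t_*\in(0,T)$. By
Proposition~\ref{bound}, on any compact time interval the flows $f_j$ are defined
and satisfy $\kappa\le C$ for large $j$. Hence Lemma~\ref{graph} applies to them
at every point, with $m=9$ and uniform constants.

Choose $p_j$ with $\int|A|^2\g^4_{p_j,r_j}\ge\eta/2$ at time $t_j$. Let
$\varphi_j$ be a $g_j$-normal chart at $p_j$ of radius $R_j=1/r_j$. By (F1), in
these charts $g_j$ is uniformly equivalent to $\delta$, is bounded in $C^9$, and
tends to $\delta$ locally in $C^9$.

\medskip\noindent\emph{Step 2: the limit at time zero.}
Let $h_j$ be the metric induced by $f_j(\cdot,0)$, and let $d_j(x)$ be the
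$g_j$-distance from $f_j(x,0)$ to $p_j$. The function $d_j$ is $1$-Lipschitz, and
it equals $|F_j(\cdot,0)|$ where the latter is defined. The graph charts of
Lemma~\ref{graph} show that the surfaces $(\Sigma,h_j)$ have uniformly bounded
geometry of order $6$, and that the covariant derivatives of $F_j(\cdot,0)$ of
orders $1$ to $6$ are uniformly bounded.

Choose a maximal $1$-separated set $x_j^1,x_j^2,\dots$ in $(\Sigma,h_j)$, ordered
by increasing $d_j$. The balls of radius $\frac12$ about these points are
disjoint and have area at least $1/C$. By Lemma~\ref{density}, $d_j(x_j^k)\le L$
therefore implies $k\le C(L+1)^2$. We may assume that each sequence $d_j(x_j^k)$
converges in $[0,\infty]$, with the value $\infty$ if $x_j^k$ does not exist.
Keep only the indices $k$ with finite limit; $k=1$ is one of them. We may also
assume that the $h_j$-distance of $x_j^k$ and $x_j^l$ converges in $[0,\infty]$,
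and we call $k$ and $l$ equivalent if this limit is finite.

For one $k$ in each class apply (F6) to the component of $(\Sigma,h_j)$ with base
point $x_j^k$, and let $\hS$ be the disjoint union of the limits. Different
classes move infinitely far apart. So a diagonal argument combines the embeddings
into embeddings $\phi_j$ of an exhaustion of $\hS$ into $\Sigma$. By
Arzel\`a--Ascoli, $F_j(\phi_j,0)$ converges locally in $C^5$ to an isometric
immersion $\hF:\hS\to\R^n$.

For fixed $L$ and large $j$, the set $\{d_j\le L\}$ is covered by the unit balls
about the points $x_j^k$ with retained indices $k\le C(L+2)^2$. Hence there is a
compact $K_L\subset\hS$ with
\begin{equation}\label{proper}
 \{d_j\le L\}\subset\phi_j(K_L)\qquad\text{for large }j .
\end{equation}
As $\phi_j$ is injective, $\{|\hF|<L\}\subset K_L$, so $\hF$ is proper. Along a
sufficiently sparse subsequence, $R_j\ge2j^2$, the inclusion \eqref{proper} holds
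with $L=j+1$, and $|F_j(\phi_j,0)-\hF|<\frac12$ on $K_{j+1}$. The sets
$U_j=\phi_j^{-1}(\Sigma_j)$ then satisfy $\phi_j(U_j)=\Sigma_j$ and
\[
 \{|\hF|\le j-\tfrac12\}\subset U_j\subset\{|\hF|<j+\tfrac12\},
\]
so they form the required exhaustion.

\medskip\noindent\emph{Step 3: convergence for all times.}
Fix a compact interval $J\ni0$ and a coordinate disc $U\Subset\hS$, and let $C$
depend on them. The velocities are bounded, so
$f_j(\Sigma_j\times J)\subset B^{g_j}_{j+C}(p_j)$, which lies in the domain of
$\varphi_j$ for large $j$. By Corollary~\ref{coord} with $m=9$, the maps
$v_j(\cdot,t)=F_j(\phi_j,t)$ are bounded in $C^5(U)$ and induce uniformly
equivalent metrics for $t\in J$. The dissipated energy is scale invariant, so
\[
 \int_J\int_U|\p_tv_j|^2\,dx\,dt\le C\,\omega(t_j+r_j^4\min J)\to0 .
\]
Hence $v_j(\cdot,t)-v_j(\cdot,0)\to0$ in $L^2(U)$, and by interpolation in
$C^4(U)$, uniformly on $J$. Thus $v_j(\cdot,t)\to\hF$ in $C^4(U)$, uniformly on
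$J$. By the flow equation $\p_tv_j\to-\bW(\hF)$ uniformly, and by the last
display this limit is zero. So $\hF$ is a Willmore immersion, and $v_j\to\hF$ in
$C^{4,1}$.

\medskip\noindent\emph{Step 4: the inequalities \eqref{limitest}.}
The choice of $p_j$ and \eqref{proper} with $L=1$ give
$\int_{\hS}|A|^2(\zeta\circ\hF)^4d\mu\ge\eta/2$, which proves the first
inequality. Let $K\subset\hS$ be compact and $r>0$. Then
$f(\phi_j(K),t_j)\subset B_r(p_j)$ for large $j$, so
\[
 \int_K|A_{\hF}|^2d\mu\le\limsup_{t\nearrow T}\chi(r,t).
\]
Letting $r\searrow0$ and $K\nearrow\hS$ gives $\int_{\hS}|A|^2d\mu\le\e_T^2$. By
the first inequality $\hF$ is not a union of planes, so it competes in the
infimum.

Finally let $F$ be a properly immersed Willmore surface in $\R^n$ with
$\int|A|^2\le\e_0^2$. In $\R^n$ every radius is admissible, and
Lemma~\ref{elliptic} with $w=0$ gives
$\int_{F^{-1}(B^n_{r/2})}|A|^4d\mu\le c\,r^{-2}$. Letting $r\to\infty$ shows that
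$A\equiv0$, so $F$ is a union of planes. The infimum is therefore at least
$\e_0^2$.

\medskip\noindent\emph{Step 5: type II.}
Let $f$ be any maximal flow with $T<\infty$. Then $\Mf<\infty$ by \eqref{area},
and $t^+(r)<T$ for all $r\le1$ by Theorem~\ref{life}. This is all that was needed
to choose the $t_j$ in Step~1. By Lemma~\ref{density},
$\eta=E(r_j,t_j)\le Cr_j^2\|A(t_j)\|^2_\infty$. With \eqref{eternal} we conclude
that
\[
 (T-t_j)^{1/4}\|A(t_j)\|_\infty\ge
 C^{-1}\Big(\frac{t_j^+-t_j}{r_j^4}\Big)^{1/4}\to\infty .\qedhere
\]
\end{proof}

\begin{thebibliography}{MPWW}
\bibitem[Ba]{Ba} C.~Baker, \emph{The mean curvature flow of submanifolds of high
codimension}, PhD thesis, arXiv:1104.4409.
\bibitem[Br]{Br} P.~Breuning, \emph{Immersions with bounded second fundamental
form}, J.~Geom. Anal. 25 (2015), 1344--1386.
\bibitem[DZ]{DZ} H.~Dong and H.~Zhang, \emph{Schauder estimates for higher-order
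parabolic systems with time irregular coefficients}, Calc. Var. Partial
Differential Equations 54 (2015), 47--74.
\bibitem[Ei]{Ei} J.~Eichhorn, \emph{The boundedness of connection coefficients
and their derivatives}, Math. Nachr. 152 (1991), 145--158.
\bibitem[Fr]{Fr} A.~Friedman, \emph{Interior estimates for parabolic systems of
partial differential equations}, J.~Math. Mech. 7 (1958), 393--417.
\bibitem[Ku]{Ku} E.~Kuwert, \emph{The Willmore functional}, unpublished lecture
notes, ETH Z\"urich, 2007 (as cited in \cite{Li}).
\bibitem[KS01]{KS01} E.~Kuwert and R.~Sch\"atzle, \emph{The Willmore flow with
small initial energy}, J.~Differential Geom. 57 (2001), 409--441.
\bibitem[KS02]{KS02} E.~Kuwert and R.~Sch\"atzle, \emph{Gradient flow for the
Willmore functional}, Comm. Anal. Geom. 10 (2002), 307--339.
\bibitem[KS04]{KS04} E.~Kuwert and R.~Sch\"atzle, \emph{Removability of point
singularities of Willmore surfaces}, Ann. of Math. 160 (2004), 315--357.
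\bibitem[La]{La} J.~Langer, \emph{A compactness theorem for surfaces with
$L_p$-bounded second fundamental form}, Math. Ann. 270 (1985), 223--234.
\bibitem[Li]{Li} F.~Link, \emph{Gradient flow for the Willmore functional in
Riemannian manifolds of bounded geometry}, Dissertation, Freiburg, 2013,
arXiv:1308.6055.
\bibitem[MPWW]{MPWW} J.~McCoy, S.~Parkins, G.~Wheeler and V.~Wheeler,
\emph{Concentration-compactness for the geometric polyharmonic heat flow},
arXiv:2608.20950.
\bibitem[MWW]{MWW} J.~Metzger, G.~Wheeler and V.-M.~Wheeler, \emph{Willmore flow
of surfaces in Riemannian spaces I: Concentration-compactness}, arXiv:1308.6024.
\bibitem[MS]{MS} J.~H.~Michael and L.~Simon, \emph{Sobolev and mean-value
inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26
(1973), 361--379.
\bibitem[Pe]{Pe} P.~Petersen, \emph{Riemannian Geometry}, 3rd ed., Springer,
2016, Chapter~11.
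\bibitem[Ru]{Ru} F.~Rupp, \emph{The volume-preserving Willmore flow},
arXiv:2012.03553.
\bibitem[Si]{Si} L.~Simon, \emph{Existence of surfaces minimizing the Willmore
functional}, Comm. Anal. Geom. 1 (1993), 281--326.
\bibitem[St]{St} M.~Struwe, \emph{On the evolution of harmonic mappings of
Riemannian surfaces}, Comment. Math. Helv. 60 (1985), 558--581.
\bibitem[Wh]{Wh} B.~White, \emph{A local regularity theorem for mean curvature
flow}, Ann. of Math. 161 (2005), 1487--1519.
\end{thebibliography}
\end{document}
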